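\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,ytableau}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Specht polynomials in symmetric ideals]{Symmetric ideals and Specht polynomials: a direct proof for all dominated shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Moustrou, Riener and Verdure attaches a partition to each top-degree monomial of a suitable polynomial in a symmetric ideal, and states that the ideal contains the Specht polynomials of all shapes dominated by this partition. We prove it by one explicit formula, valid in every characteristic. The formula is checked monomial by monomial, and every unwanted term vanishes because two variables have the same exponent. The inclusion theorem for Specht ideals is no longer an ingredient, and comes out as a by-product.
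\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field, and let the symmetric group $S_n$ act on $\K[X_1,\ldots,X_n]$ by $\sigma X_a=X_{\sigma(a)}$. An ideal $I$ preserved by this action is called symmetric. Suppose that $I$ contains a polynomial $P$ of degree $d$ whose top-degree part omits at least $d$ variables. Moustrou, Riener and Verdure \cite[Theorem~2]{MRV} associate a partition $\mu(m)$ with each monomial $m$ of degree $d$ in $P$, and show that $I$ contains the Specht polynomials of every shape $\lambda\trianglelefteq\mu(m)^\perp$. Their results on symmetric systems of equations, isotypic components and sums of squares rest on this theorem.

The proof in \cite{MRV} has two parts. The first treats the single shape $\mu(m)^\perp$, by antisymmetrization in characteristic $0$ and by an induction on $d$ in general. Escofet, Riener and Verdure \cite[Proposition~5.6]{ERV}, working with several sets of variables, recently gave a short argument for this part over any field: one multiplies $P$ by a suitable monomial and antisymmetrizes. The second part reaches the other shapes through the inclusion theorem for Specht ideals \cite[Theorem~1]{MRV}, which is also credited to Woo \cite{Woo}, see \cite{DG}. In \cite{MRV} that theorem is reduced to moves of one box by a result of Brylawski \cite{Bry}. Each move is then handled by a divisibility argument with several cases, a comparison of degrees and the computation of a leading coefficient.

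Here we show that no such second part is needed. For each $\lambda\trianglelefteq\mu(m)^\perp$ we give a tableau $T$ of shape $\lambda$, two monomials $q,w$ and two antisymmetrizers $A_G,A_H$ such that
\[
A_H\bigl(w\,A_G(qP)\bigr)=c\,\spe_T,
\]
where $c$ is the coefficient of $m$ in $P$. The proof involves no chain of intermediate shapes and no divisibility by Vandermonde determinants. The monomial $q$ and the argument which singles out $m$ are those of \cite{ERV}, and for $\lambda=\mu(m)^\perp$ the formula is theirs. The idea of raising the exponent of a variable and antisymmetrizing over the column that receives it comes from the one-box identity of \cite{MRV}. The new point is to move all the boxes at once, taking them from the bottom up and placing them from the top down. With this order, the principle used in \cite{ERV} for one shape, namely that a repeated exponent kills a term, proves the whole theorem.

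Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:op} constructs the operator in the formula, and Section~\ref{sec:main} applies it to prove the theorem. Two consequences are derived in Section~\ref{sec:appl}.

\section{Notations and definitions}\label{sec:prelim}

\subsection*{Partitions and tableaux}

We identify a partition $\lambda\vdash n$ with its diagram, which has $\lambda_i$ boxes in the $i$th row from the top. The column lengths form the dual partition $\lambda^\perp$. We write $\lambda\trianglelefteq\nu$ if $\lambda_1+\cdots+\lambda_j\leq\nu_1+\cdots+\nu_j$ for all $j$. As usual, this order can equally be read on the columns: $\lambda\trianglelefteq\nu$ if and only if $\nu^\perp\trianglelefteq\lambda^\perp$, see \cite[I, (1.11)]{Mac}.

A \emph{tableau} $T$ of shape $\lambda$ is a bijective filling of the diagram with $1,\ldots,n$. Let $C_T\subset S_n$ be the group of permutations preserving each column of $T$. We write $h_T(a)$ for the number of boxes above the entry $a$, and set
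\[
X^T=\prod_{a=1}^n X_a^{h_T(a)}.
\]
A monomial has a \emph{repetition} in a column if $X_a$ and $X_b$ have the same exponent in it, possibly $0$, for two distinct entries $a,b$ of that column.

\subsection*{Polynomials and antisymmetrizers}

The homogeneous part of degree $d$ of a polynomial $P$ is denoted by $P_d$, and $\wt(P_d)$ is the number of variables occurring in $P_d$.

\begin{definition}
The \emph{Specht polynomial} $\spe_T$ is the product of the differences $X_b-X_a$ over all pairs with $a$ above $b$ in a column of $T$. The \emph{Specht ideal} $I^{\spe}_\lambda$ is generated by the $\spe_T$ with $T$ of shape $\lambda$.
\end{definition}

Up to sign, these are the polynomials of \cite{MRV}. Those of a given shape form one $S_n$-orbit, so a symmetric ideal containing one of them contains them all.

For a subgroup $G\subset S_n$, put $A_G=\sum_{\sigma\in G}\epsilon(\sigma)\sigma$, where $\epsilon$ is the sign. Expanding the Vandermonde determinant of each column gives
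\begin{equation}\label{eq:vdm}
A_{C_T}(X^T)=\spe_T.
\end{equation}
Moreover,
\begin{equation}\label{eq:kill}
A_G(F)=0\quad\text{if $F$ is fixed by a transposition $\tau\in G$,}
\end{equation}
because the terms of $\sigma$ and $\sigma\tau$ cancel. This holds in characteristic $2$ as well.

\section{An operator producing Specht polynomials}\label{sec:op}

Let $U$ be a tableau of shape $\nu\vdash n$, and let $\lambda\trianglelefteq\nu$. We rearrange $U$ into a tableau of shape $\lambda$.

\begin{definition}\label{def:T}
Going through the columns from left to right, list
\begin{itemize}
\item the entries $z_1,\ldots,z_p$ of $U$ outside $\lambda$, reading each column \emph{upwards};
\item the $p$ boxes of $\lambda$ outside $\nu$, reading each column \emph{downwards}.
\end{itemize}
The tableau $T$ is obtained by moving $z_s$ to the $s$th box of the second list, for every $s$. The other entries stay in place.
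\end{definition}

Every $z_s$ moves to a lower row. Indeed, suppose that it starts in column $j$. Since $\nu^\perp\trianglelefteq\lambda^\perp$, the first $j$ columns contribute at least as many items to the second list as to the first. So $z_s$ lands in a column $i\leq j$, where it has at least $\nu^\perp_i\geq\nu^\perp_j>h_U(z_s)$ boxes above it. Hence
\[
w=X^T/X^U
\]
is a monomial in $X_{z_1},\ldots,X_{z_p}$.

\begin{definition}\label{def:D}
Say that column $j$ \emph{shrinks} if $\lambda^\perp_j<\nu^\perp_j$. Let $G$ be the product of the symmetric groups on the shrinking columns of $U$, and let $H$ be the product of the symmetric groups on the non-shrinking columns of $T$. For a polynomial $F$, we set
\[
D(F)=A_H\bigl(w\,A_G(F)\bigr).
\]
\end{definition}

The operator $D$ is linear and maps every symmetric ideal into itself.

\begin{example}
For $\nu=(2,2,2)$ and $\lambda=(2,1,1,1,1)$, the construction turns
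\[
\ytableausetup{centertableaux,boxsize=1.2em}
U=\begin{ytableau}3&5\\4&6\\1&2\end{ytableau}
\qquad\text{into}\qquad
T=\begin{ytableau}3&5\\4\\1\\2\\6\end{ytableau}\,.
\]
Here $(z_1,z_2)=(2,6)$, $w=X_2X_6^3$, $G=S_{\{2,5,6\}}$ and $H=S_{\{1,2,3,4,6\}}$.
\end{example}

\begin{proposition}\label{prop:D}
The operator $D$ has the following properties:
\begin{enumerate}
\item[i)] $D(v)=0$ for every monomial $v$ with a repetition in a column of $U$;
\item[ii)] $D(X^U)=\spe_T$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with i). If the column shrinks, then $A_G(v)=0$ by \eqref{eq:kill}. Otherwise, it is contained in a non-shrinking column of $T$, and neither $G$ nor $w$ affects the exponents of its variables. Every monomial of $wA_G(v)$ then has the same repetition, and is killed by $A_H$.

For ii), write
\[
D(X^U)=\sum_{\sigma\in G}\epsilon(\sigma)\,A_H(w\cdot\sigma X^U).
\]
Suppose that $\sigma$ does not fix all of $z_1,\ldots,z_p$, and let $z$ be the first one that it does not fix. The entries below $z$ in $U$ come earlier in the list, so they are fixed. Thus $\sigma^{-1}(z)$ is above $z$ in $U$, and the exponent of $X_z$ in $w\cdot\sigma X^U$ is smaller than its exponent $h_T(z)$ in $wX^U=X^T$. On the other hand, each entry above $z$ in $T$ either comes earlier in the list or belongs to a non-shrinking column of $U$. These entries are fixed too, so they keep their exponents $0,1,\ldots,h_T(z)-1$. This gives a repetition in a non-shrinking column of $T$, and the term vanishes by \eqref{eq:kill}.

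The remaining $\sigma$ form the product $G_0$ of the symmetric groups on the shrinking columns of $T$. They fix $w$, so that $w\cdot\sigma X^U=\sigma X^T$. Since $C_T=H\times G_0$, the sum equals $A_{C_T}(X^T)$, which is $\spe_T$ by \eqref{eq:vdm}.
\end{proof}

\section{Specht polynomials contained in a symmetric ideal}\label{sec:main}

\begin{definition}[\cite{MRV}]
Let $m$ be a monomial of degree $d$ with non-zero exponents $k_1\geq\cdots\geq k_l$, where $d+l\leq n$. Then $\mu(m)\vdash n$ has the parts $k_1+1,\ldots,k_l+1$, followed by $n-d-l$ parts equal to $1$.
\end{definition}

\begin{theorem}[{\cite[Theorem~2]{MRV}}]\label{thm:main}
Let $\K$ be any field and $I\subset\K[X_1,\ldots,X_n]$ a symmetric ideal. Let $P\in I$ have degree $d$, with $d+\wt(P_d)\leq n$, and let $m$ be any monomial of $P_d$. Then $I^{\spe}_\lambda\subset I$ for all $\lambda\trianglelefteq\mu(m)^\perp$.
\end{theorem}

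\begin{proof}
After permuting the variables, $m=X_1^{k_1}\cdots X_l^{k_l}$ with $k_1\geq\cdots\geq k_l\geq1$. At least $d=k_1+\cdots+k_l$ variables are absent from $P_d$. So there is a tableau $U$ of shape $\mu(m)^\perp$ whose $j$th column, for $j\leq l$, has $j$ at the bottom and $k_j$ indices of absent variables above it. Then $q=X^U/m$ is a monomial in the absent variables.

As in \cite{ERV}, let $u$ be a monomial of $P$ such that $qu$ has no repetition in any column of $U$. A sum of $r$ distinct exponents is at least $0+1+\cdots+(r-1)$, so $\deg(qu)\geq\deg(X^U)=\deg(q)+d$. Hence $u$ is a monomial of $P_d$ and involves no absent variable. The entries above $j$ therefore have the exponents $0,\ldots,k_j-1$ in $qu$, which forces the exponent of $X_j$ in $u$ to be at least $k_j$. As this holds for all $j\leq l$ and $\deg(u)=d$, we get $u=m$.

Now let $T$ and $D$ be obtained from $U$ and $\lambda$ as in Section~\ref{sec:op}, and let $c\neq0$ be the coefficient of $m$ in $P$. Proposition~\ref{prop:D} gives
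\begin{equation}\label{eq:main}
D(qP)=c\,D(qm)=c\,D(X^U)=c\,\spe_T.
\end{equation}
The left-hand side lies in $I$. So $\spe_T\in I$, and by symmetry $I^{\spe}_\lambda\subset I$.
\end{proof}

\begin{example}
Take $n=4$, $P=aX_1^2+cX_1X_2+bX_2^2$, $m=X_1X_2$ and $\lambda=(2,1,1)$. Read from the top, the columns of $U$ are $(3,1)$ and $(4,2)$, and those of $T$ are $(3,1,2)$ and $(4)$. Then $q=1$, $w=X_2$, $G=S_{\{2,4\}}$ and
\[
wA_G(qP)=cX_1X_2^2-cX_1X_2X_4+bX_2^3-bX_2X_4^2.
\]
Only the first term survives antisymmetrization over $H=S_{\{1,2,3\}}$, and it gives $c\,\spe_T$. The inner antisymmetrizer cannot be omitted, since $A_H(wqP)=(c-a)\spe_T$ may vanish.
\end{example}

\section{Applications}\label{sec:appl}

\subsection{Points of symmetric varieties}

The \emph{orbit type} of $x\in\K^n$ is the partition formed by the multiplicities of its distinct coordinates. The restriction on solutions in \cite[Theorem~4]{MRV} follows at once.

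\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, no common zero of $I$ has an orbit type $\lambda\trianglelefteq\mu(m)^\perp$.
\end{corollary}

\begin{proof}
Let $x$ have such an orbit type, and let $T$ be a tableau of shape $\lambda$ whose rows are the classes of indices with equal coordinates. Then $\spe_T(x)\neq0$, while $\spe_T\in I$.
\end{proof}

\subsection{Inclusions of Specht ideals}

The inclusion in \cite[Theorem~1]{MRV} was not used above. It can be recovered, with a closed formula for any two comparable shapes.

\begin{corollary}
If $\lambda\trianglelefteq\nu$, then $I^{\spe}_\lambda\subset I^{\spe}_\nu$.
\end{corollary}

\begin{proof}
In the notation of Section~\ref{sec:op}, let $H_0\subset H$ be the product of the symmetric groups on the non-shrinking columns of $U$. It fixes $w$, and $C_U=H_0\times G$, so $A_{H_0}(wA_G(X^U))=w\spe_U$. Letting $\rho$ run through representatives of $H/H_0$, we obtain
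\[
\spe_T=D(X^U)=\sum_{\rho}\epsilon(\rho)\,\rho(w\spe_U)\in I^{\spe}_\nu.\qedhere
\]
\end{proof}

When only one box moves, this last formula is the identity of \cite{MRV}.

\section{Concluding comments and an open question}

No division occurs in the proof of \eqref{eq:main}. Over any commutative ring of coefficients, it therefore shows that $c\,I^{\spe}_\lambda\subset I$.

For hyperoctahedral groups, the inclusions of Specht ideals are governed by an order on bipartitions with four kinds of covering relations \cite{DMRV}. It would be interesting to know whether a simultaneous move of boxes, as in Definition~\ref{def:T}, gives these inclusions without the classification of the coverings.

\end{document}
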